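# Periodic and localized wall states of the cubic-quintic Swift–Hohenberg equation on large disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wall states of the cubic-quintic Swift–Hohenberg equation on a Neumann disk of radius $R$, previously found by numerical continuation, are studied analytically for large $R$. We justify a one-dimensional envelope equation along the wall, although the number of critical modes diverges. Stable daisy states, and localized daisies of both parities, are shown to exist on every sufficiently large disk. For weak subcriticality and tuned radii we construct branches of localized daisies that leave the daisy branch and reconnect to it, at explicit parameter values. We also determine the energy barrier of the trivial state at distance $|\varepsilon|$ below onset. For $R^{-2}\ll|\varepsilon|\ll R^{-4/3}$ the critical nucleus is a localized daisy. For $|\varepsilon|\gg R^{-4/3}$ it is asymptotically orthogonal to all daisy modes.

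## I. Introduction

Patterns in fluids, chemical reactors and optical cavities commonly arise when a uniform state loses stability at a preferred wavelength. If the instability is subcritical, patches of pattern can coexist with the uniform state. A lateral boundary supports further states, which remain attached to the wall.

Verschueren, Knobloch and Uecker [1] computed such states for the cubic-quintic Swift–Hohenberg (SH) equation on a disk of radius 14. They found periodic wall states, called daisies, which become stable at a fold. They also found even and odd localized daisies, whose branches leave the daisy branch at small amplitude, snake as in one dimension [2], and return near the fold. At stronger subcriticality these states spread into the interior. Time-dependent analogues are computed in [3].

Existing rigorous results concern other states. In the plane they include radial spots and rings [4] and computer-assisted constructions of nonradial patterns [5]. On a disk, Lam and Scheel [6] treat the local interaction of two modes of the supercritical equation. For a pure cubic nonlinearity in the plane, Lenzmann and Weth [7] show that ground states near onset are nonradial, with energy of order $|\varepsilon|^{5/4}$. Envelope equations for a single family of whispering gallery modes are used formally in optics [8], and the one-dimensional reconnection scenario is described in [9]. We know of no earlier proof that localized daisies exist, or that daisies become stable.

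The difficulty is that no spectral gap separates the daisy modes from the bulk modes or from the other families of wall modes. The wall families may also resonate with one another. We control the bulk modes by an $L^6$ estimate, and the wall families by inequalities for Airy functions that hold whichever resonances occur. Snaking itself is not proved here.

Section II introduces the model and its linear modes, and Sec. III justifies the envelope equation. Section IV treats daisies and localized daisies (Theorems 1 and 2), and Sec. V the energy barrier (Theorem 3). Section VI contains a discussion. The two main estimates are proved in the Appendices.

## II. The model

On the disk $\Omega=\{r<R\}$, with polar angle $\phi\in(-\pi,\pi)$, we study
$$
\partial_tu=\varepsilon u+\nu u^3-u^5-(1+\Delta)^2u,\qquad \partial_ru=\partial_r\Delta u=0\ \text{ at } r=R. \tag{1}
$$
We take $\nu>0$ and write
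$$
\varepsilon=-\delta^2,\qquad \Lambda=\delta R,\qquad P=1+\Delta .
$$
Throughout, $R$ is large, $0<\delta\le1$, and $\Lambda\ge\Lambda_0$ for a fixed $\Lambda_0\in(0,1]$. Constants implied by $\lesssim$ and $\asymp$ may depend on $\Lambda_0$.

Steady states are the critical points, in $\mathcal H=\{u\in H^2(\Omega):\partial_ru|_{r=R}=0\}$, of the free energy
$$
\mathcal F[u]=\frac{\delta^2}2N_\delta(u)-\frac\nu4\|u\|_4^4+\frac16\|u\|_6^6,\qquad N_\delta(u)=\|u\|_2^2+\delta^{-2}\|Pu\|_2^2 .
$$
A nonaxisymmetric state is called *stable* if its linearization on the full disk has only negative eigenvalues, apart from a simple zero eigenvalue due to rotation.

### A. Linear modes of the trivial state

The eigenfunctions of $P$ are $J_m(j'_{mn}r/R)e^{\pm im\phi}$, where $j'_{mn}$ is the $n$th zero of $J_m'$. The eigenvalues are $p_{mn}=1-(j'_{mn}/R)^2$, and the growth rates are $\varepsilon-p_{mn}^2$.

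Let $-\alpha_n$ be the zeros of $\mathrm{Ai}'$, so that $\alpha_1=1.01879\ldots$ and $\alpha_2=3.24819\ldots$. Put
$$
\ell=(R/2)^{1/3},\qquad y=\frac{R-r}{\ell},\qquad \psi_n(y)=\frac{\mathrm{Ai}(y-\alpha_n)}{\sqrt{\alpha_n}\,\mathrm{Ai}(-\alpha_n)} .
$$
The $\psi_n$ are orthonormal on $(0,\infty)$ and satisfy
$$
\psi_n''=(y-\alpha_n)\psi_n,\qquad \psi_n'(0)=0,\qquad \psi_n(0)^2=1/\alpha_n .
$$

Let $\psi_{mn}(y)$ be the multiple of $J_m(j'_{mn}r/R)$ that is positive at the wall and has $\int\psi_{mn}^2\,r\,dr=R\ell$. We use two classical consequences of the uniform asymptotics of Bessel functions [10], both for fixed $n$:

- $j'_{mn}=m+\alpha_n(m/2)^{1/3}+O(m^{-1/3})$ as the real order $m$ tends to infinity.
- $\psi_{mn}\to\psi_n$ in $L^2(dy)\cap L^\infty$, uniformly for $m=R+O(\ell)$.

Define the real number $\mu_1$ by $j'_{\mu_1,1}=R$, and set $\mu_n=\mu_1-(\alpha_n-\alpha_1)\ell$. Then $\mu_n=R-\alpha_n\ell+o(1)$, and
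$$
j'_{mn}-R=m-\mu_n+O(R^{-1/3})\qquad\text{for } m=R+O(\ell). \tag{2}
$$
Thus the $n$th wall family is critical near wave number $\mu_n$. The *daisy modes* are those with $n=1$ and $m\ge1$. We call $R$ *tuned* if $\mu_1$ is an integer.

### B. Scales and the envelope equation

By the *wall regime* we mean any sequence of parameters with
$$
\Lambda\ge\Lambda_0,\qquad \delta R^{2/3}\to0 .
$$
In this regime $\Lambda=o(\ell)$. Define
$$
G_n=\int_0^\infty\psi_1^2\psi_n^2\,dy,\qquad H_n=\int_0^\infty\psi_1^4\psi_n^2\,dy,\qquad G=G_1,\qquad H=H_1,
$$
and
$$
X=\frac{\Lambda\phi}2,\qquad \gamma^2=\frac{4\delta^2}{3\nu G},\qquad \varepsilon_M=-\frac{27G^2}{160H}\nu^2,\qquad b=\frac3{16}\frac{\varepsilon}{\varepsilon_M}.
$$
The variable $X$ ranges over an interval of length $\pi\Lambda$. On the disk we use the scaled norms
$$
\|v\|^2=\frac\delta\ell N_\delta(v),\qquad |v|_p^p=\frac\delta\ell\int_\Omega|v|^p=2\iint|v|^p\,\frac rR\,dX\,dy .
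$$
We say that $u$ *has envelope* $A$ if
$$
u=\gamma\left[\operatorname{Re}\big(A(X)\psi_1(y)e^{i\mu_1\phi}\big)+o(1)\right], \tag{3}
$$
where the error tends to zero in $|\cdot|_p$ for $2\le p\le6$. The envelopes below solve
$$
A''-A+|A|^2A-b|A|^4A=0, \tag{4}
$$
which is the Euler–Lagrange equation of
$$
\mathcal J_0(A)=\int\left(\tfrac12|A'|^2+\tfrac12|A|^2-\tfrac14|A|^4+\tfrac b6|A|^6\right)dX .
$$

## III. Reduction to the wall

### A. The bulk modes

Set $\theta_m=\max\{|1-m^2/R^2|^{1/2},R^{-1/3}\}$. For $|m|<R$ this measures the angle at which a critical wave with angular dependence $e^{im\phi}$ meets the wall. The following estimate, proved in Appendix A, is related to the spectral cluster bounds of Smith and Sogge [11].

**Lemma 1.** *Let $\theta\ge R^{-1/3}$. If $u\in\mathcal H$ contains only wave numbers with $\theta_m\ge\theta$, then*
$$
\|u\|_6^6\lesssim\delta^2\Big(\delta+\frac1{R\theta}\Big)N_\delta(u)^3 .
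$$

The choice $\theta=R^{-1/3}$ applies to every $u$. In the wall regime it gives $|v|_p\lesssim\|v\|$ for $2\le p\le6$.

Let $\mathcal K_n$ be the space of envelopes $A_n=\sum_{m\in\mathbb Z}a_{mn}e^{i(m-\mu_n)\phi}$ with finite norm
$$
\|A_n\|^2=\int(|A_n'|^2+|A_n|^2)\,dX=\pi\Lambda\sum_m\Big(1+\frac{4(m-\mu_n)^2}{\Lambda^2}\Big)|a_{mn}|^2 .
$$
Given integers $L$ and $K$, we *retain* the modes with $n\le L$ and $|m-\mu_n|\le K\Lambda$. For $\mathbf A\in\mathcal K_1\oplus\dots\oplus\mathcal K_L$, let $\Pi\mathbf A$ be its retained part, and put
$$
T\mathbf A=\operatorname{Re}\sum_{\rm retained}a_{mn}\psi_{mn}(y)e^{im\phi}.
$$
Let $\mathcal Z$ be the orthogonal complement of the range of $T$ in $\mathcal H$. For a finite vector $c=(c_n)$ define
$$
Q_p(c)=\Big\langle\int_0^\infty\Big|\sum_nc_n\psi_n(y)e^{-i\alpha_nt}\Big|^p dy\Big\rangle ,
$$
where the brackets denote the mean over $t\in\mathbb R$. This average keeps every resonance among the $\alpha_n$.

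**Proposition 2.** *In the wall regime one can choose $L,K\to\infty$, with $K\Lambda=o(\ell)$, so that the following hold uniformly for bounded $\mathbf A$ and bounded $w\in\mathcal Z$:*
$$
|w|_4+|w|_6=o(1),\qquad \Big|T\mathbf A-\operatorname{Re}\sum_nA_n\psi_ne^{i\mu_n\phi}\Big|_p=o(1)\quad(2\le p\le6),
$$
$$
|T\mathbf A|_2^2=\int|\Pi\mathbf A|^2dX,\qquad \delta^{-2}|PT\mathbf A|_2^2=\int|(\Pi\mathbf A)'|^2dX+o(1),
$$
$$
|T\mathbf A|_4^4=\frac34\int Q_4(\mathbf A)\,dX+o(1),\qquad |T\mathbf A|_6^6=\frac58\int Q_6(\mathbf A)\,dX+o(1).
$$

*Proof.* First fix $L$ and $K$, and suppose $\|\mathbf A\|,\|w\|\le1$.

Write $w=w_1+w_2$, where $w_2$ contains the wave numbers with $||m|-R|>\alpha_L\ell$. These have $\theta_m\gtrsim\alpha_L^{1/2}R^{-1/3}$, so Lemma 1 gives $|w_2|_6^6\lesssim\alpha_L^{-1/2}+o(1)$.

Every mode of $w_1$ eventually has $|p_{mn}|\ge K\delta$. For $n\le L$ this follows from (2). For $n>L$ it follows from
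$$
j'_{mn}-R\ge j'_{m,L+1}-R\ge(\alpha_{L+1}-\alpha_L)\ell-o(1).
$$
Hence $N_{K\delta}(w_1)\le2K^{-2}N_\delta(w_1)$. Lemma 1, with $K\delta$ in place of $\delta$, gives $|w_1|_6^6\lesssim K^{-4}$. These constants do not depend on $L$ or $K$. The $L^4$ norm is controlled by $|w|_4^4\le|w|_2|w|_6^3$.

The quadratic formulas follow from Parseval's identity, because (2) gives $p_{mn}/\delta=-2(m-\mu_n)/\Lambda+o(1)$ for retained modes.

By Cauchy–Schwarz, $\sum_m|a_{mn}|\lesssim\|A_n\|$, and $A_n-\Pi A_n$ is $O(K^{-1/2})$ in $L^2\cap L^\infty$. Let $U=\sum_n(\Pi A_n)\psi_ne^{i\mu_n\phi}$. The convergence of $\psi_{mn}$ shows that $T\mathbf A-\operatorname{Re}U\to0$, both uniformly and in $|\cdot|_2$. Since the $\psi_n$ decay, in integrals of $U$ we may replace $r/R$ by 1 and integrate over all $y>0$.

All wave numbers of $U$ are $R(1+o(1))$. The angular integrals of $(\operatorname{Re}U)^4$ and $(\operatorname{Re}U)^6$ therefore equal those of $\frac38|U|^4$ and $\frac5{16}|U|^6$. Expand these powers in the family indices. Each term carries a factor $e^{i\omega\ell\phi}$, where $\omega$ is an alternating sum of the $\alpha_n$, while its envelopes contribute wave numbers of size at most $6K\Lambda=o(\ell)$. Terms with $\omega\ne0$ thus integrate to zero. The others sum to $\int Q_p(\Pi\mathbf A)\,dX$.

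All errors vanish if we let $R\to\infty$, then $K\to\infty$, then $L\to\infty$. A diagonal choice completes the proof. ∎

### B. The higher wall families

The other wall families are as close to criticality as the daisy modes. They are excluded by their weaker nonlinear coupling, which the next lemma quantifies. Its proof is in Appendix B.

**Lemma 3.** *We have $0.654<G<0.7$, and*
$$
\frac{2G_n}{G}\le\min\Big\{0.7,\ \frac{3H_n}H\Big\}\qquad(n\ge2). \tag{5}
$$
*Moreover, every finite vector $c$ satisfies*
$$
Q_4(c)\le0.65\,|c|^4+(G-0.65)\,|c_1|^4 . \tag{6}
$$

In particular $Q_4(c)\le G|c|^4$, with equality exactly when only the first family is present.

We call $A\in\mathcal K_1$ *admissible* if
$$
\int(|A|^2-b|A|^4)B^2\,dX\le\frac54\int(B'^2+B^2)\,dX \tag{7}
$$
for all real $B$ of period $\pi\Lambda$. A positive periodic solution of (4) satisfies (7) with constant 1, because it is the ground state of $-\partial_X^2+1-|A|^2+b|A|^4$.

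**Proposition 4.** *In the wall regime, let $b$ be bounded, and consider a uniformly bounded set of admissible envelopes. On a neighborhood of this set of fixed radius there is a functional $\mathcal J$ with the following properties.*

1. *$\mathcal J-\mathcal J_0\to0$ uniformly, together with each of its derivatives.*
2. *$\mathcal J$ is invariant under the rotations and reflections of the disk and under $u\to-u$. Its gradient satisfies $(1-\Pi)\nabla\mathcal J(A)=(1-\Pi)A$.*
3. *Critical points $A$ of $\mathcal J$ give distinct steady states of (1). Each has envelope $A$, and the same symmetries, Morse index and nullity as $A$.*

*For fixed $\nu R$ and $\Lambda$ in a compact interval, the construction is smooth in $\Lambda$, and property 1 includes derivatives in $\Lambda$.*

*Proof.* Consider
$$
\mathcal E(\mathbf A,w)=\frac{\mathcal F[\gamma(T\mathbf A+w)]}{\gamma^2\delta\ell}+\frac12\|\mathbf A-\Pi\mathbf A\|^2 .
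$$
The added term involves only variables on which $T$ does not depend. So $\mathcal E$ and $\mathcal F$ have the same critical points, indices and nullities. By Proposition 2,
$$
\mathcal E=\frac12\|\mathbf A\|^2+\frac12\|w\|^2-\frac1{4G}\int Q_4(\mathbf A)\,dX+\frac b{6H}\int Q_6(\mathbf A)\,dX+o(1). \tag{8}
$$
The remainder is a polynomial of degree six that is uniformly small on bounded sets. By polarization its derivatives are small too. Likewise, Lemma 1 bounds the derivatives of $\mathcal E$ independently of $L$.

Expand the leading part of (8) about $\mathbf A=(A,0,\dots,0)$, $w=0$. Since $\alpha_n>\alpha_1$, it has no terms linear in $A_n$ and no terms in $A_nA_{n'}$ for $n,n'\ge2$. Terms in $A_n\overline{A_{n'}}$ require $n=n'$. The Hessian in the variables $(A_2,\dots,A_L,w)$ is therefore
$$
\|w\|^2+\sum_{n\ge2}\Big(\|A_n\|^2-\int V_n|A_n|^2dX\Big),\qquad V_n=\frac{2G_n}G|A|^2-\frac{3bH_n}H|A|^4 .
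$$
By (5), $V_n\le(2G_n/G)(|A|^2-b|A|^4)$. Applying (7) with $B=|A_n|$ bounds this Hessian below by $1-0.7\cdot\frac54=\frac18$ times the squared norm.

The implicit function theorem now solves the equations for $(A_2,\dots,A_L,w)$ in terms of $A$, on a neighborhood of fixed radius. The solution and its derivatives are $o(1)$. Substituting it into $\mathcal E$ defines $\mathcal J$. We may enlarge the given set by its images under the symmetries, and local uniqueness then gives invariance. Eliminating a positive block of the Hessian preserves index and nullity.

For $\Lambda$ in a compact interval, use one set of retained modes and the variable $\phi$. Each form in Proposition 2 then depends on $\Lambda$ only through a power of $\Lambda$, which proves the last claim. ∎

## IV. Daisies and localized daisies

Even states correspond to envelopes with $A(-X)=\overline{A(X)}$, and odd states to $i$ times such envelopes. Because $\mathcal J_0(iA)=\mathcal J_0(A)$, the same arguments apply in both classes. We give them for even states.

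### A. Localized daisies

For $0\le b<3/16$, Eq. (4) has the pulse solution
$$
a_b(X)=\frac{2}{\big(1+\sqrt{1-16b/3}\,\cosh2X\big)^{1/2}} .
$$
Its width diverges at the Maxwell point $\varepsilon=\varepsilon_M$.

**Theorem 1.** *Let $R^{-2}\ll|\varepsilon|\ll R^{-4/3}$, and let $\nu$ vary in any way such that $\limsup\varepsilon/\varepsilon_M<1$. For large $R$, Eq. (1) has an even and an odd steady state of the form*
$$
u_{\rm e}=\gamma\big[a_b(X)\psi_1(y)\cos\mu_1\phi+o(1)\big],\qquad u_{\rm o}=\gamma\big[a_b(X)\psi_1(y)\sin\mu_1\phi+o(1)\big],
$$
*with errors as in (3).*

This applies to every fixed $\nu>0$. If instead $R^{-1}\ll\nu\ll R^{-2/3}$, it covers every fixed ratio $\varepsilon/\varepsilon_M\in(0,1)$.

*Proof.* Here $\Lambda\to\infty$. Let $\chi$ be a smooth even cutoff with values in $[0,1]$, supported in $[-1,1]$ and equal to 1 near 0. Put $A=\chi(X/\Lambda)a_b$. This vanishes near $\phi=\pm\pi$, so it belongs to $\mathcal K_1$ for any $\mu_1$. Exponential decay gives $\nabla\mathcal J_0(A)\to0$.

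On the line, (7) holds for $a_b$ with constant 1. Applying this to $\chi(X/\Lambda)B$ shows that $A$ is admissible for large $\Lambda$.

The Hessian $\mathcal J_0''(A)$ is uniformly invertible in the even class. Otherwise there would be unit vectors $B$ with $\mathcal J_0''(A)B\to0$. Along a subsequence $b$ converges, and $B$ converges locally uniformly to an $H^1(\mathbb R)$ solution of the linearization of (4). Its real and imaginary parts solve scalar second-order equations, whose decaying solutions are the multiples of $a_b'$ and $a_b$, respectively. Parity excludes both, so the limit is zero. The potential terms in the Hessian then tend to zero, which forces $\|B\|\to0$, a contradiction.

By Proposition 4 and the inverse function theorem, $\mathcal J$ has a critical point $A+o(1)$ in each parity class. ∎

### B. Stability and reconnection

We now take $\nu=\beta/R$ with $\beta$ fixed, and define
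$$
\Lambda_f=\frac{3G\beta}{\sqrt{40H}},\qquad \Lambda_\pm^2=1+\frac{\Lambda_f}2\Big(\Lambda_f\pm\sqrt{\Lambda_f^2-4}\Big).
$$
Then $4b=\Lambda^2/\Lambda_f^2$ and $\varepsilon=-\Lambda^2/R^2$.

**Theorem 2.** *Suppose $\Lambda_f>2$, and let $m$ be an integer nearest to $\mu_1$. The following hold for all sufficiently large $R$.*

*(a) For $4\le\Lambda^2\le\Lambda_f^2-2$ there is a stable $D_m$-symmetric daisy.*

*(b) If $R$ is tuned, there is a branch of $D_m$-symmetric daisies over $\Lambda\ge\Lambda_0$ with a single fold, at $\Lambda=\Lambda_f+o(1)$. Its upper part is stable and its lower part is unstable.*

*(c) If $R$ is tuned, an even and an odd branch of localized daisies leave the lower part at $\Lambda=\Lambda_-+o(1)$ and return to it at $\Lambda=\Lambda_++o(1)$. Their envelopes are positive with one maximum, up to the factor $i$ in the odd case. Over any fixed compact subinterval of $(\Lambda_-,\Lambda_+)$, both branches are unstable and have no folds.*

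As $\beta$ grows, $\Lambda_-^2\to2$ and $\Lambda_f^2-\Lambda_+^2\to0$. The branches then start near $\varepsilon=-2/R^2$ and end next to the fold at $\varepsilon\approx\frac43\varepsilon_M$. This confirms, in the present regime, the termination by a sideband instability proposed in [1].

*Proof of (a) and (b).* Put $k=2(m-\mu_1)/\Lambda$, so that $|k|\le1/\Lambda$. The only retained envelopes in $\mathcal K_1$ invariant under rotation by $2\pi/m$ are $ce^{ikX}$ with $c\in\mathbb C$. By property 2 of Proposition 4, $\nabla\mathcal J$ preserves this plane, and on it $\mathcal J$ depends only on $a=|c|$. The limiting equation is
$$
a^2-ba^4=1+k^2. \tag{9}
$$
In both cases $k^2\le1/4$, so its solutions are admissible. In (a), $4b(1+k^2)\le1-\Lambda_f^{-2}$, so the upper root is simple and persists. In (b), $k=0$, and the solution curve persists together with its nondegenerate fold at $b=1/4$.

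For perturbations $(B_1+iB_2)e^{ikX}$, the Hessian of $\mathcal J_0$ is
$$
\int\big(B_1'^2+B_2'^2+4kB_1B_2'+gB_1^2\big)dX,\qquad g=4ba^4-2a^2 .
$$
Here $g>0$ at the upper root and $g=0$ at the fold. A sideband of wave number $\kappa$ contributes the matrix
$$
\begin{pmatrix}\kappa^2+g&2k\kappa\\2k\kappa&\kappa^2\end{pmatrix},\qquad |\kappa|\ge\frac2\Lambda\ge2|k| .
$$
The Hessian is therefore uniformly positive on sidebands in (a). The same holds in (b) on the upper part and near the fold.

This positivity persists for $\mathcal J$, whose Hessian splits exactly between the sidebands and the plane $\mathbb Ce^{ikX}$. In that plane, one direction is the rotation mode. The other is positive on the upper part and negative on the lower part. Property 3 now gives the stability statements.

*Proof of (c).* Real envelopes satisfy $a''+f(a)=0$, with $f(a)=-a+a^3-ba^5$. For $\Lambda<\Lambda_f$ put $s=\sqrt{1-4b}$. The positive zeros of $f$ are given by $a_\mp^2=2/(1\pm s)$, and $f'(a_-)=4s/(1+s)$. The periodic orbits around $a_-$ lie in $0<a<a_+$, and fill a region bounded by a saddle loop.

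We use Schaaf's theorem [12]. It states that the period has positive derivative with respect to the energy, provided that $5f''^2>3f'f'''$ where $f'>0$, and $ff''<0$ where $f'=0$. Both $f$ and $f'$ have only simple real zeros. Hence $f'^2>ff''$ and $f''^2>f'f'''$, and both conditions hold. The period thus increases strictly from $2\pi/\sqrt{f'(a_-)}$ to infinity.

Next,
$$
\frac4{\Lambda^2}-f'(a_-)=\frac4{\Lambda^2}\big[1-\Lambda_f^2\,s(1-s)\big]. \tag{10}
$$
This has simple zeros at $\Lambda_\pm$ and is negative between them. For each $\Lambda\in(\Lambda_-,\Lambda_+)$ there is therefore exactly one positive solution $a$ of minimal period $\pi\Lambda$ with its maximum at $X=0$. It tends to $a_-$ at both ends of the interval. These solutions are bounded and admissible.

The Hessian at $a$ consists of $-\partial_X^2-f'(a)$ on real parts and $-\partial_X^2-f(a)/a$ on imaginary parts. The second operator has ground state $a$, so it is positive on odd functions. For the first, every even null solution is a multiple of the derivative of $a$ with respect to the orbit's energy. That derivative is not periodic, because the period has nonzero derivative. So $a$ is nondegenerate in the even class.

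The first operator also annihilates $a'$, which changes sign, and so it has a negative eigenvalue. Compact parts of the branch therefore persist for $\mathcal J$ as unstable graphs over $\Lambda$.

At $\Lambda_\pm$ the even kernel is spanned by $\cos\phi$, and its eigenvalue (10) crosses zero transversally. Following Crandall and Rabinowitz [13], write $A$ as the exact daisy from (b) plus $t(\cos\phi+B)$, with $B\perp\cos\phi$, and divide $\nabla\mathcal J(A)=0$ by $t$. The resulting equation converges in $C^1$ to its counterpart for $\mathcal J_0$, whose derivative in $(B,\Lambda)$ is invertible at $t=0$. We obtain bifurcating curves on an interval $0\le t\le t_0$ independent of $R$, which converge to the limiting curves. They overlap the nondegenerate part of the branch, and local uniqueness joins the three pieces. ∎

## V. The energy barrier

The trivial state is a local minimum of $\mathcal F$. Its *barrier* $E_*$ is the infimum of $\max\mathcal F$ over continuous paths in $\mathcal H$ from 0 to a state of negative energy. Put
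$$
S=\max_{u\in\mathcal H\setminus\{0\}}\frac{\|u\|_4^4}{N_\delta(u)^2}.
$$
Multiplying (1) by $u$ shows that every nontrivial steady state has $N_\delta(u)\ge\delta^2/(\nu S)$. We call a sequence of nontrivial steady states *minimal* if it attains this bound up to a factor $1+o(1)$.

**Theorem 3.** *Let $R\to\infty$ and $|\varepsilon|/\nu^2\to0$, with $\Lambda_0^2R^{-2}\le|\varepsilon|\le1$.*

*(a) The barrier is attained by a path whose highest point is a minimal steady state, the critical nucleus. Moreover,*
$$
E_*\asymp\nu^{-1}\min\big\{R^{1/3}|\varepsilon|^{3/2},\ |\varepsilon|^{5/4}\big\}.
$$

*(b) If $R^{-2}\ll|\varepsilon|\ll R^{-4/3}$, then*
$$
E_*=\frac{16}{9G\nu}\Big(\frac R2\Big)^{1/3}|\varepsilon|^{3/2}\,(1+o(1)).
$$
*Every minimal steady state is a localized daisy. After a rotation, and for some phase $\vartheta$,*
$$
u=\gamma\big[\sqrt2\,\operatorname{sech}X\ \psi_1(y)\cos(\mu_1\phi+\vartheta)+o(1)\big].
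$$

*(c) If $|\varepsilon|\gg R^{-4/3}$, the projection $u_1$ of a minimal steady state onto the daisy modes satisfies $N_\delta(u_1)/N_\delta(u)\to0$.*

No symmetry or localization is assumed in this theorem.

*Proof of (a).* We first show that
$$
S\asymp\delta\,(\delta^{1/2}+R^{-1/3}). \tag{11}
$$
The upper bound follows from Lemma 1 and $\|u\|_4^4\le\|u\|_2\|u\|_6^3$.

For the lower bound we pass to subsequences. In the wall regime, apply Proposition 2 to one fixed envelope $A_1$ of small compact support. If instead $\delta\gtrsim R^{-2/3}$, take
$$
\chi(\Lambda\phi)\,\chi\big(\delta^{1/2}(R-r)\big)\,e^{iR\phi}.
$$
This function has size one on an area of order $\delta^{-3/2}$, and its image under $P$ is $O(\delta+\delta^{-1/2}/R)=O(\delta)$. Its real or imaginary part gives $S\gtrsim\delta^{3/2}$.

Now put $u=\delta v/\sqrt{\nu S}$ and $N=N_\delta(v)$. Then
$$
\mathcal F[u]=\frac{\delta^4}{\nu S}\,I(v),\qquad I=\frac N2-\frac{q_4}4+\frac{q_6}6,
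$$
where, by Lemma 1 and (11),
$$
q_4=\frac{\|v\|_4^4}S\le N^2,\qquad q_6=\frac{\delta^2\|v\|_6^6}{\nu^2S^2}\le\tau N^3,\qquad \tau=O(\delta^2/\nu^2).
$$
Let $h=I'(v)v=N-q_4+q_6$, so that
$$
I=\frac{N+h}4-\frac{q_6}{12}. \tag{12}
$$
Let $\mathcal M=\{0<N\le4,\ h=0\}$. On $\mathcal M$ we have $N\ge1$ and $h'(v)v=-2N+2q_6<0$. Each ray therefore meets $\mathcal M$ at most once, and does so at the maximum of $I$ along that ray within $N\le4$. A ray that attains $S$ meets it at $N=1+O(\tau)$. By (12), $I_*=\inf_{\mathcal M}I=\frac14+O(\tau)$.

Let $v$ be a weak limit of a minimizing sequence $v_j$. Since $q_4$ and $q_6$ are weakly continuous, $v\ne0$ and $h(v)\le0$. Thus $v_*=tv\in\mathcal M$ for some $t\le1$, and $I(v_*)\le\liminf I(tv_j)\le I_*$. This minimizer has $N=1+O(\tau)$. It is a critical point of $I$, because rays are transverse to $\mathcal M$.

The ray through $v_*$ reaches $I=-2+O(\tau)$ at $N=4$, so the barrier of $I$ is at most $I_*$. Conversely, (12) shows that $I\ge0$ on the open set $\{0\}\cup\{N<4,\ h>0\}$. A path to negative energy leaves this set either through $\mathcal M$, or through $N=4$ with $I\ge1-O(\tau)$. Hence the barrier of $I$ equals $I_*$, and
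$$
E_*=\frac{\delta^4}{4\nu S}\,(1+O(\tau)). \tag{13}
$$

*Proof of (b).* We use a standard fact on the line [14]. The supremum of $\int|A|^4/\|A\|_{H^1}^4$ is $3/16$, and normalized maximizing sequences converge in $H^1$, up to translation and phase, to a multiple of $\operatorname{sech}X$. The same holds on circles of length $\pi\Lambda\to\infty$, with any phase shift in the boundary condition. Indeed, one can cut the circle open on a unit interval that carries $O(1/\Lambda)$ of the squared norm.

Let $\|\mathbf A\|^2+\|w\|^2=1$. The scalar function $|\mathbf A|$ has $H^1$ norm at most 1. Proposition 2 and (6) therefore give
$$
|T\mathbf A+w|_4^4\le\frac34\Big[0.65\cdot\frac3{16}+(G-0.65)\int|A_1|^4dX\Big]+o(1)\le\frac{9G}{64}+o(1).
$$
A cut-off sech profile in the first family attains this bound. So $S=(9G/64+o(1))\,\delta/\ell$, and (13) gives $E_*$.

A minimal steady state has $q_4\ge N\to1$, so it asymptotically attains $S$. After normalization this forces $\int|A_1|^4\to3/16$. Then $\|A_1\|\to1$, all other components tend to zero, and $A_1$ approaches a sech profile. Finally, $\|u/\gamma\|^2\to16/3$ fixes the amplitude as $\sqrt2$.

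*Proof of (c).* Write $j_m=j'_{m1}$. An $L^2$-normalized daisy mode is largest at the wall, where its squared modulus is
$$
\big[\pi R^2(1-m^2/j_m^2)\big]^{-1}\lesssim m^{2/3}R^{-2}.
$$
Since $j_{m+1}-j_m\to1$, Cauchy–Schwarz gives
$$
\frac{\|v_1\|_\infty^2}{N_\delta(v_1)}\lesssim\sum_{m\ge1}\frac{m^{2/3}R^{-2}}{1+\delta^{-2}(1-j_m^2/R^2)^2}\lesssim\Lambda R^{-4/3}+\delta^2R^{-1/3}\lesssim\delta R^{-1/3}.
$$
The two terms come from $j_m\le2R$ and $j_m>2R$. By (11), $q_4(v_1)\lesssim(\delta R^{2/3})^{-1/2}\to0$. Testing $I'(v)=0$ against $v_1$ now yields
$$
N_\delta(v_1)\le q_4(v)^{3/4}q_4(v_1)^{1/4}+O(\tau)\to0 .\qquad∎
$$

## VI. Discussion

For large disks and suitably weak subcriticality, we have proved three features of the wall states computed in [1]: the stabilization of daisies at a fold, the existence of even and odd localized daisies, and the reconnection of their branches. Theorem 3 shows in addition that localized daisies are the critical nuclei near onset. The curved wall lowers the barrier below the planar scale of [7] by a factor of order $(|\varepsilon|R^{4/3})^{1/4}$. This mechanism ends at $|\varepsilon|\sim R^{-4/3}$.

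Trapezoidal sums of tabulated Airy values, which are not used in any proof, give $G\approx0.67$ and $H\approx0.53$. At $\nu=1.5$ this yields $\varepsilon_M\approx-0.32$. The localized daisy in Fig. 1(h) of [1] lies at $\varepsilon=-0.3231$. Our thresholds in $R$ are not explicit, however, so the theorems do not certify the case $R=14$.

Two questions remain open. The first is snaking. Theorem 2(c) excludes folds in the interior of the branch for fixed $\nu R$ and large $R$, and we expect that a proof of snaking for larger $\nu R$ requires exponential asymptotics. The second is the invasion of the interior. The Maxwell point leaves the wall regime at $\nu\sim R^{-2/3}$, which suggests that this is the scale of the transition to worms seen in [1]. We have not proved this.

## Appendix A: Proof of Lemma 1

We allow complex-valued functions. The plan is to extend $u$ to the plane one wave number at a time, and then to improve the resulting bound by localizing in angle.

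**Step 1: the plane.** For $0<\eta\le1$ and $v\in H^2(\mathbb R^2)$,
$$
\|v\|_6^2\lesssim\eta N_\eta(v). \tag{A1}
$$
As in [7], this follows from the Stein–Tomas inequality $\|\widehat{g\,d\sigma}\|_{L^6(\mathbb R^2)}\lesssim\|g\|_{L^2(S^1)}$ [15]. Applying it on each circle $|\xi|=k$ gives
$$
\|v\|_6\lesssim\int_0^\infty k^{2/3}\|\hat v(k\,\cdot)\|_{L^2(S^1)}dk\lesssim N_\eta(v)^{1/2}\Big(\int_0^\infty\frac{k^{1/3}\,dk}{1+\eta^{-2}(1-k^2)^2}\Big)^{1/2},
$$
and the last integral is $O(\eta)$.

**Step 2: extension.** We claim that, for $u\in\mathcal H$,
$$
\|u\|_6^2\lesssim\eta N_\eta(u)\quad\text{if } \eta R\theta_m\gtrsim1\text{ for all wave numbers } m \text{ of }u. \tag{A2}
$$
By (A1) and orthogonality, it suffices to extend each component $v(r)e^{im\phi}$ to the plane with a bounded increase of $N_\eta$.

In this step norms are taken in $L^2(r\,dr)$, and $P_m$ is the radial part of $P$. Put $s=1-m^2/R^2$ and normalize so that $\|v\|^2+\eta^{-2}\|P_mv\|^2=1$. Integration by parts gives
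$$
\|v'\|^2-s\|v\|^2\le\eta\|v\| . \tag{A3}
$$

*Case $s\le\eta$.* Put $\kappa^2=2\eta-s\ge\max(\eta,|s|)$. The hypothesis implies $\kappa\gtrsim R^{-1/3}$. By (A3), $\|v\|\le3\eta/\kappa^2$ and $\|v'\|\le3\eta/\kappa$. Integrating $(r^2|v|^2)'$ then gives $R|v(R)|^2\lesssim\eta^2\kappa^{-3}$.

Extend $v$ by $v(R)\chi(\kappa(r-R))$. On the support of this extension $|1-m^2/r^2|\lesssim\kappa^2$, so its image under $P_m$ is $O(\kappa^2|v(R)|)$. Its contribution to $N_\eta$ is at most a constant times
$$
R\kappa^{-1}(1+\kappa^4\eta^{-2})|v(R)|^2\lesssim1 .
$$

*Case $s>\eta$.* The hypothesis implies $\eta R\sqrt s\gtrsim1$, and (A3) gives $\|v'\|^2\le2s$. We use the identity
$$
\big(r^2|v'|^2+(r^2-m^2)|v|^2\big)'=2r|v|^2+2r^2\operatorname{Re}(\bar v'P_mv). \tag{A4}
$$
Integration over $(0,R)$ gives $R^2s|v(R)|^2\lesssim1+R\eta\sqrt s$. Hence $R|v(R)|^2\lesssim1/d$, where $d=\sqrt s/\eta\lesssim Rs$.

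Continue $v$ beyond $R$ as the solution of $P_mv=0$ with the same Cauchy data. By (A4), the quantity $|v|^2+|v'|^2/(1-m^2/r^2)$ is nonincreasing there. So on $[R,R+d]$ we have $|v|\le|v(R)|$ and $|v'|\lesssim\sqrt s\,|v(R)|$. Multiply this continuation by $\chi((r-R)/d)$. The image of the product under $P_m$ is $O(\sqrt s/d+d^{-2})|v(R)|=O(\eta|v(R)|)$. Its contribution to $N_\eta$ is thus $O(Rd|v(R)|^2)=O(1)$.

In both cases $v$ and $v'$ match at $R$, so the extension lies in $H^2$. This proves (A2).

**Step 3: localization in angle.** Suppose that $u$ vanishes for $r<R/4$ and contains only positive wave numbers with $\theta\le\theta_m<1/4$. Suppose also that $\eta:=1/(R\theta)\ge\delta$, and normalize so that $N_\delta(u)=1$. We show that
$$
\|u\|_6^6\lesssim\delta^2\eta . \tag{A5}
$$

Consider the angular flux $\Phi(\phi)=\int_0^R\operatorname{Im}(\bar u\,\partial_\phi u)\,dr/r$. Its mean is $O(1/R)$. The Neumann condition gives $\Phi'=\int_0^R\operatorname{Im}(\bar uPu)\,r\,dr$, so $\int|\Phi'|\,d\phi\le\delta$. Thus $\sup\Phi\lesssim\delta$.

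Let $D=\lfloor1/(4\theta)\rfloor$, and let $g(\phi)$ be a real trigonometric polynomial of degree at most $D$. The wave numbers of $gu$ lie in $[R/2,2R]$. They satisfy $\theta_m\ge\theta/2$, since $m^2/R^2$ changes by at most $3D/R\le\frac34\theta^2$. The flux of $gu$ is $g^2\Phi$, so Parseval's identity yields
$$
\|gu\|_2^2\le2R\int g^2\Phi\,d\phi\lesssim\delta R\int g^2d\phi . \tag{A6}
$$

Now take $g=(2D+1)^{-1}\sum_{|j|\le D}e^{ij(\phi-\phi_0)}$. Then $|g|\le1$ and $\int g^6\gtrsim\theta$. Each of $g$, $\theta g'$ and $\theta^2g''$ has squared $L^2$ norm $O(\theta)$. From
$$
P(gu)=gPu+r^{-2}\big[2\partial_\phi(g'u)-g''u\big]
$$
we obtain
$$
N_\eta(gu)\lesssim\|gu\|_2^2+\theta^2\|g'u\|_2^2+\theta^4\|g''u\|_2^2+\eta^{-2}\|gPu\|_2^2 .
$$
By (A6) this is $O(\delta/\eta)$ for every $\phi_0$. By Fubini's theorem its integral over $\phi_0$ is $O(\theta)$. Applying (A2) to $gu$ therefore gives
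$$
\theta\|u\|_6^6\lesssim\int\|gu\|_6^6\,d\phi_0\lesssim\eta^3(\delta/\eta)^2\theta ,
$$
which is (A5).

**Step 4: summation.** Let $u$ be as in Lemma 1. The wave numbers with $\theta_m\ge\min(1/\Lambda,1/4)$ are covered by (A2) with $\eta=\delta$.

Split the remainder with a smooth radial cutoff that varies on $R/4<r<R/2$. Since $\delta R\ge\Lambda_0$, this increases $N_\delta$ by at most a constant factor. The inner part is covered by (A1). Divide the outer part by the sign of $m$ and into blocks $2^j\theta\le\theta_m<2^{j+1}\theta$. By (A5), the $j$th block has $L^6$ norm at most a constant times
$$
\Big(\frac{\delta^2}{2^jR\theta}\Big)^{1/6}N_\delta(u)^{1/2}.
$$
Summing this geometric series proves the lemma. ∎

## Appendix B: Proof of Lemma 3

Integrals are over $y\in(0,\infty)$ unless limits are shown.

**Step 1: an orthogonality relation.** If $\alpha_j-\alpha_k=\alpha_l-\alpha_n$, then
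$$
\int(\psi_j\psi_k)'(\psi_l\psi_n)'=\begin{cases}1/2,&(j,k)=(l,n),\\0,&\text{otherwise.}\end{cases} \tag{B1}
$$
This is a stationary counterpart of the bilinear virial identities of Planchon and Vega [16].

To prove it, put $\omega=\alpha_j-\alpha_l=\alpha_k-\alpha_n$ and
$$
f=\psi_j\psi_l,\qquad F=\int_0^yf,\qquad W=\psi_j'\psi_l-\psi_j\psi_l',\qquad \Sigma=4\psi_j'\psi_l'-f'' .
$$
Let tildes denote the same quantities for the pair $(k,n)$. The Airy equation gives $W=-\omega F$ and $\Sigma'=\omega W-2f$. Hence $\int\Sigma\tilde f=\int W\tilde W+2\int f\tilde F$. Adding the symmetric identity gives
$$
\int\big(\Sigma\tilde f+\tilde\Sigma f-2W\tilde W\big)=2F(\infty)\tilde F(\infty).
$$
After the terms in $f''$ and $\tilde f''$ are integrated by parts, the left side becomes $4\int(\psi_j\psi_k)'(\psi_l\psi_n)'$. Orthonormality now gives (B1).

For $n\ge2$, put $\omega_n=\alpha_n-\alpha_1>2.229$, $f_n=\psi_1\psi_n$ and $F_n=\int_0^yf_n$. Then
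$$
\omega_n^2F_n^2=(\psi_1'\psi_n-\psi_1\psi_n')^2=f_n'^2-(\psi_1^2)'(\psi_n^2)' .
$$
By (B1), $\int F_n^2=1/(2\omega_n^2)$. Also $\int F_nf_n'=-G_n$. The function $h_n=F_n+2G_nf_n'$ therefore satisfies
$$
\int h_n^2=\frac1{2\omega_n^2}-2G_n^2,\qquad\text{and hence}\qquad G_n\le\frac1{2\omega_n}. \tag{B2}
$$

**Step 2: bounds on densities.** We adapt Sz.-Nagy's argument [17] to take account of the boundary value. Let $\rho\ge0$ be smooth and decaying, with $\int\rho=1$, maximum $M$ and $\rho(0)=\rho_0$. For $k>0$,
$$
k^2\!\int\rho'^2+\int\rho(M-\rho)\ge2k\int|\rho'|\sqrt{\rho(M-\rho)}\ge2k\max\Big\{\frac{\pi M^2}8,\ \frac{\pi M^2}4-\frac{M\rho_0}2\Big\},
$$
because $\rho$ passes from $\rho_0$ to $M$ and then to 0. Maximizing over $M$ gives
$$
\int\rho^2-k^2\!\int\rho'^2\le\frac{\min\{2,(1+k\rho_0)^2\}}{2\pi k}\le\frac1{2\pi k}+\frac{1+\sqrt2}{2\pi}\rho_0 . \tag{B3}
$$
For $\rho=\psi_1^2$, the first bound with $k^3=1/\pi$ gives $G\le\frac32\pi^{-2/3}<0.7$.

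Now let $c^\perp=(0,c_2,c_3,\dots)$ be a unit vector, and take $\rho=|\sum_{n\ge2}c_n\psi_ne^{-i\alpha_nt}|^2$. By (B1), $\langle\int\rho'^2\rangle=1/2$. Also $\langle\rho_0\rangle\le1/\alpha_2$. Averaging (B3) with $k^3=1/(2\pi)$ yields
$$
Q_4(c^\perp)\le\frac32(2\pi)^{-2/3}+\frac{1+\sqrt2}{2\pi\alpha_2}<0.441+0.119=0.56 . \tag{B4}
$$

For a lower bound on $G$, integrate the identity $\psi_1'^2+(\alpha_1-y)\psi_1^2=\int_y^\infty\psi_1^2$. The two terms on the left have equal integrals, so $\int y\psi_1^2=2\alpha_1/3$. Cauchy–Schwarz against $(2\alpha_1-y)_+$ gives
$$
G\ge\frac{(4\alpha_1/3)^2}{8\alpha_1^3/3}=\frac2{3\alpha_1}>0.654 .
$$
With (B2) this proves $2G_n/G<0.7$.

**Step 3: proof of (6).** Put $p=|c_1|^2$ and $q=|c|^2-p$. Write the density in $Q_4(c)$ as $p\psi_1^2+Z+Y$, where
$$
Z=2\operatorname{Re}\sum_{n\ge2}\bar c_1c_nf_ne^{-i\omega_nt},\qquad Y=\Big|\sum_{n\ge2}c_n\psi_ne^{-i\alpha_nt}\Big|^2 .
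$$
By (B4),
$$
Q_4(c)\le Gp^2+4p\sum_{n\ge2}|c_n|^2G_n+2\Big\langle\int ZY\Big\rangle+0.56\,q^2 .
$$
Integrate the mixed term by parts, which replaces $f_n$ by $-F_n$ and $Y$ by $\partial_yY$. By (B1), $f_n'e^{\pm i\omega_nt}$ is orthogonal in the mean to $\partial_yY$, since $Y$ does not involve $\psi_1$. We may thus replace $F_n$ by $h_n$. As $\langle\int(\partial_yY)^2\rangle=q^2/2$, it follows that, for any $\sigma>0$,
$$
2\Big|\Big\langle\int ZY\Big\rangle\Big|\le2q\Big(p\sum_{n\ge2}|c_n|^2\!\int h_n^2\Big)^{1/2}\le\sigma q^2+\frac p\sigma\sum_{n\ge2}|c_n|^2\!\int h_n^2 .
$$
Choose $\sigma=0.09$. By (B2),
$$
4G_n+\frac1\sigma\int h_n^2\le2\sigma+\frac1{2\sigma\omega_n^2}<1.3 .
$$
Therefore $Q_4(c)\le Gp^2+1.3\,pq+0.65\,q^2$, which is (6).

**Step 4: the quintic coupling.** To complete (5), it suffices to show that $H\le\frac45G$ and $H_n\ge\frac8{15}G_n$. Write $\alpha=\alpha_1$.

The density $\rho=\psi_1^2$ decreases from $M=1/\alpha$ to 0. By (B1),
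$$
\frac4{15}M^{5/2}=\int|\rho'|\,\rho\sqrt{M-\rho}\le\Big(\frac{MG-H}2\Big)^{1/2}.
$$
Since $G<0.7$, this gives
$$
\frac HG\le M-\frac{32M^5}{225\,G}<0.982-0.185<\frac45 .
$$

Next put $\varphi=\psi_1/\psi_1(0)$ and $z=-\varphi'/\varphi\ge0$. Then $\rho''=2\rho(z^2+y-\alpha)$. By (B1), $\int\rho''\psi_n^2=0$, so
$$
\int(y+z^2)f_n^2=\alpha G_n .
$$
We verify below that
$$
\varphi^2\ge1-0.44\,(y+z^2). \tag{B5}
$$
Multiplying (B5) by $f_n^2/\alpha$ and integrating gives $H_n\ge(1/\alpha-0.44)G_n>\frac8{15}G_n$, as required.

To prove (B5), note that $z'=z^2+\alpha-y$ implies $(\varphi^2z'')'=2\varphi^2z'^2\ge0$. Since $\varphi^2z''$ vanishes at infinity, $z$ is concave, and therefore also increasing. Tabulated values [10] give
$$
\varphi(\alpha)=\frac{\mathrm{Ai}(0)}{\mathrm{Ai}(-\alpha)}=0.6627\ldots,\qquad z(\alpha)=-\frac{\mathrm{Ai}'(0)}{\mathrm{Ai}(0)}=0.7290\ldots
$$
Concavity and $z(0)=0$ imply $z^2\ge y^2/2$ on $[0,\alpha]$. On that interval it is thus enough to show $1-\varphi^2\le0.44y+0.22y^2$.

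- For $y\le0.8$, the bound $\varphi''\ge y-\alpha$ gives $1-\varphi^2\le1.02y^2-y^3/3$, which suffices.
- For $0.8\le y\le\alpha$, concavity of $\varphi$ gives $\varphi\ge1-y/3$, which also suffices.

For $y=\alpha+x$ with $x\ge0$, the right side of (B5) is at most $0.32-0.44x$, so only $x\le1$ matters. There, convexity gives $\varphi\ge0.66-0.49x>0$. Finally, $(0.66-0.49x)^2>0.32-0.44x$ for all $x$. ∎
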